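\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\im}{\operatorname{Im}}

\title{Cluster variables without strong exceptional collections}
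\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov computed the Laurent coefficients of skew-symmetric quantum cluster monomials from the vanishing cycles of a function on a moduli space of framed quiver representations. He conjectured that the matrix factorizations of this function always admit a full strong exceptional collection, and asked whether the Behrend function of the associated quiver Grassmannian is identically $1$.

We settle both problems in the negative. The conjecture fails for a cluster variable of type $X_6$, and it still fails after passing to any flag bundle over the moduli space. The Behrend function takes every non-zero integer value on quiver Grassmannians of cluster variables, and these schemes have components of arbitrary multiplicity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A cluster variable is a Laurent polynomial in the variables of any cluster \cite{FZ}, and the same holds in the quantum setting \cite{BZ}. In the commutative case the coefficients are non-negative, by Lee and Schiffler \cite{LS} and Gross, Hacking, Keel and Kontsevich \cite{GHKK}. For skew-symmetric quantum cluster algebras positivity is due to Davison \cite{D}.

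Davison's proof builds on a formula of Efimov \cite{E}, which refines the work of Nagao \cite{N}. Fix a sequence of mutations, a cluster monomial with exponent $\lambda$ in the final seed, a polynomial potential $W$ on the final quiver, and a dimension vector $\gamma$. These data determine a smooth variety $X$ of stable framed representations, with a regular function
$$f=\Tr(W):X\to\C.$$
By \cite[Theorem 5.3]{E}, the vanishing cycle cohomology of $f$ computes the Laurent coefficient indexed by $\gamma$. Positivity follows from the purity of this cohomology, which was suggested by Kontsevich and proved, in a slightly different setup, in \cite{D}.

Efimov posed two further problems about the pairs $(X,f)$. The first proposes a categorical reason for purity. Put $X^0=f^{-1}(0)$, and let $D_{sg}(X^0)^{\kappa}$ be the Karoubian completion of the category of singularities, or equivalently of the category of matrix factorizations of $f$.

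\begin{conj}[{\cite[Conjecture 7.2]{E}}]\label{conj}
If $W$ is generic, then $D_{sg}(X^0)^{\kappa}$ has a full strong exceptional collection.
\end{conj}

This category is $2$-periodic, and the word ``strong'' is not defined separately in \cite{E}. We give it the usual meaning, that all morphisms between members of the collection have degree zero: $\Hom^1(E_i,E_j)=0$.

The second problem concerns the critical scheme of $f$. Its part over $0$ is a quiver Grassmannian of the representation attached to the cluster monomial. The commutative coefficient is the Euler characteristic of this Grassmannian \cite{DWZ2}. Up to sign, it is also the Euler characteristic weighted by the Behrend function $\nu$ of \cite{Be}. This led Efimov to ask whether $\nu\equiv1$ on the quiver Grassmannians of every representation with vanishing $E$-invariant \cite[Section 6]{E}. Since $\nu=(-1)^d$ on a smooth $d$-fold, the question is meaningful up to a global sign.

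Our first result answers both problems with one example. It lives in the cluster algebra of the mutation-finite quiver $X_6$ of Derksen and Owen \cite{DO}.

\begin{theo}\label{main}
There are a cluster variable of type $X_6$ and a dimension vector such that, for a generic potential, the pair $(X,f)$ has the following properties.

1) The category $D_{sg}(X^0)^{\kappa}$ has a full exceptional collection $(E,F)$ with
$$\Hom^0(E,F)\cong\Hom^1(E,F)\cong\C.$$

2) Let $\pi:Y\to X$ be a smooth projective morphism with $\mathbf R\pi_*\cO_Y=\cO_X$, for instance the identity or a flag bundle, and put $Y^0=\pi^{-1}(X^0)$. Then every full exceptional collection in $D_{sg}(Y^0)^{\kappa}$ contains two objects $G,G'$ with
$$\dim\Hom^0(G,G')=\dim\Hom^1(G,G')\ne0.$$

3) The quiver Grassmannian is a projective line with two embedded points. Its Behrend function equals $1$ at these points and $-1$ elsewhere.
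\end{theo}

\begin{cor}\label{cor_main}
Conjecture \ref{conj} is false. If a skew-symmetric quantum cluster algebra has a seed whose mutable quiver contains $X_6$ as a full subquiver, then for a suitable initial seed the conjecture fails for all positive powers of some cluster variable.
\end{cor}

The second result shows that the Behrend function is not even bounded.

\begin{theo}\label{local}
Let $m_1,\dots,m_N$ be monomials of degree at least $2$ in variables $z_1,\dots,z_s$, and let $c\in(\C^*)^N$. There is a point on a quiver Grassmannian of a cluster variable at which this scheme is analytically isomorphic to the product of a smooth germ with the germ at $(c,0)$ of the critical scheme of
$$t_1m_1(z)+\dots+t_Nm_N(z):(\C^*)^N\times\C^s\to\C.$$
\end{theo}

\begin{cor}\label{cor_local}
Quiver Grassmannians of cluster variables have irreducible components of every multiplicity $n\geq1$. Every non-zero integer is a value of the Behrend function of such a Grassmannian.
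\end{cor}

The closest earlier example is Efimov's own \cite[Section 6]{E}: three concurrent lines, on which the sheaf of vanishing cycles is not pure. There the Behrend function is still constant. Quiver Grassmannians of arbitrary representations can be arbitrary projective varieties \cite{Re}, but the representations here are rigid, and for an acyclic initial seed their Grassmannians are smooth. On Hilbert schemes of points of $\A^3$, the Behrend function was shown to be non-constant by Jelisiejew, Kool and Schmiermann \cite{JKS}.

We do not decide whether $D_{sg}(X^0)^{\kappa}$ always has a full exceptional collection that is not required to be strong.

The paper is organized as follows. Section \ref{s:prelim} recalls the moduli spaces and the facts about matrix factorizations that we use. Section \ref{s:obstruction} gives a general obstruction to strong exceptional collections. Theorem \ref{main} is proved in Section \ref{s:X6}, and Theorem \ref{local} in Section \ref{s:local}. Section \ref{s:conj} records what is left of the conjecture.

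\section{Stable framed representations and matrix factorizations}\label{s:prelim}

\subsection{Mutations and stability}\label{ss:stab}

Representations in \cite{E} are right modules. We draw all quivers with the opposite orientation, so that an arrow $i\to j$ acts by a map $V_i\to V_j$.

A sequence of $r$ mutations determines an equivalence $\Phi(r)$ between the derived categories of the initial and final Ginzburg algebras, and a central charge $Z_r$ on the initial quiver with $\im Z_r(e_j)=1$ for all $j$ \cite[Theorems 4.7 and 4.17]{E}. For a dimension vector $\delta$ of the final quiver put
$$\theta(\delta)=\sum_j\theta_j\delta^j=-\im Z_r(\Phi(r)^{-1}\delta).$$
Thus $-\theta_j$ is the sum of the entries of the $j$-th $c$-vector.

The triangles of \cite[Theorem 4.5]{E} and the choice of signs in \cite[Theorem 4.7]{E} give the usual recursion for $c$-vectors. For $\theta$ it reads as follows. Initially $\theta_j=-1$ for all $j$. If the current quiver has $n_{ij}$ arrows $i\to j$, then mutation at $k$ gives
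\begin{equation}\label{rule}
\theta'_k=-\theta_k,\qquad
\theta'_j=\begin{cases}\theta_j+n_{kj}\theta_k&\text{if }\theta_k<0,\\
\theta_j+n_{jk}\theta_k&\text{if }\theta_k>0,\end{cases}\qquad j\ne k.
\end{equation}

The variety $X$ is the space $\mathcal M^{sfr}_{\gamma,<(\pi-\phi_r),\lambda}$ of \cite[Theorem 5.3]{E}. It is defined using the central charge $e^{\sqrt{-1}(\pi-\phi_r)}Z_r\circ\Phi(r)^{-1}$, for which $\delta$ has phase less than $\pi-\phi_r$ exactly when $\theta(\delta)>0$. Write $P_\lambda$ for the projective module over the path algebra with multiplicities $\lambda$. Then $X$ parametrizes pairs $(V,\varphi:P_\lambda\to V)$, with $V$ of dimension vector $\gamma$, such that
\begin{equation}\label{stable}
\begin{aligned}
&\theta(V')>0&&\text{for every non-zero subrepresentation }V'\subset V,\\
&\theta(V'')\leq0&&\text{for every quotient }V''\text{ of }\coker\varphi.
\end{aligned}
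\end{equation}

\begin{remark}\label{frozen}
Suppose that all mutations take place in a full subquiver containing the support of $\gamma$. By \eqref{rule} and \eqref{stable}, the other vertices have no effect on $(X,f)$. We therefore omit the frozen vertices needed for quantization; one may take principal coefficients.
\end{remark}

Let $\cP$ be the class of quivers of Kontsevich and Soibelman \cite{KS}. It is generated from the one-vertex quiver by mutations and triangular extensions. In particular it contains all acyclic quivers, and is closed under disjoint unions and under adding a source or a sink.

\begin{lemma}\label{Hilb}
Every quiver in $\cP$ is the final quiver of a sequence of mutations for which all $\theta_j$ are positive. For this sequence, $X$ parametrizes the pairs $(V,\varphi)$ with $\varphi$ surjective.
\end{lemma}

\begin{proof}
Every quiver in $\cP$ has a reddening sequence \cite{BM}, that is, a sequence after which all $c$-vectors are negative. The final quiver of such a sequence is isomorphic to the initial one \cite{BDP}. The second assertion follows from \eqref{stable}.
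\end{proof}

\subsection{The critical scheme}\label{ss:crit}

As in \cite{E}, ``generic'' refers to a dense open subset of the space of potentials of sufficiently large bounded degree on the final quiver. A generic potential can be mutated backwards along the given sequence without creating $2$-cycles \cite[Section 7]{DWZ1}. We use two results of Efimov.

\begin{prop}[{\cite[Propositions 3.1 and 6.3]{E}}]\label{Efimov}
Let $W$ be generic.

1) The critical points of $f$ on $X^0$ are exactly the critical points at which $V$ is nilpotent.

2) They form an open and closed subscheme of $\Crit(f)$. It is isomorphic to a quiver Grassmannian $\Gr$ of the representation of the initial Jacobi algebra attached to the cluster monomial.
\end{prop}

For a non-initial cluster variable, this representation is obtained by mutations from a trivial decorated representation \cite[Corollary 4.11]{E}. So its $E$-invariant vanishes \cite{DWZ2}.

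The Behrend function of a critical scheme is
\begin{equation}\label{nu}
\nu(x)=(-1)^{\dim X}\bigl(1-\chi(M_x)\bigr),
\end{equation}
where $M_x$ is the Milnor fibre of $f$ at $x$ \cite{Be}. By the Thom--Sebastiani theorem, the right-hand side is multiplicative for sums of functions in disjoint sets of variables.

\subsection{Matrix factorizations}\label{ss:MF}

An object $G$ of a $2$-periodic triangulated category is \emph{exceptional} if $\Hom^0(G,G)=\C$ and $\Hom^1(G,G)=0$. Exceptional objects $G_1,\dots,G_n$ form an \emph{exceptional collection} if $\Hom^\bullet(G_i,G_j)=0$ for $i>j$. The collection is \emph{full} if it generates the category.

Let $f$ be a non-constant function on a smooth variety $X$. We need the following standard facts.

(a) The category $D_{sg}(X^0)$ does not change if $X$ is replaced by an open neighbourhood of the singular locus of $X^0$ \cite{Or2}.

(b) Every object of $D_{sg}(X^0)$ is a direct summand of a complex with cohomology supported on the singular locus \cite[Proposition 2.7]{Or3}.

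(c) The category $D_{sg}(X^0)$ is equivalent to the category of matrix factorizations of $f$ \cite{Or4}. Let $P$ be a matrix factorization, and let $\cG$ be a matrix factorization or a coherent sheaf on $X^0$. Then $\Hom^\bullet(P,\cG)$ is the hypercohomology of the $\Z/2$-graded complex $\cHom(P,\cG)$ \cite[Section 2]{LP}. It is finite-dimensional when the singular locus is proper.

(d) \v Cech complexes make matrix factorizations into a $\Z/2$-graded DG category linear over $H^0(X,\cO)$ \cite[Section 2]{LP}. Perfect modules over it give an enhancement of $D_{sg}(X^0)^\kappa$ with the same linearity.

For a line bundle $L$ and maps $\alpha:L\to\cO$, $\beta:\cO\to L$, let $\{\alpha,\beta\}$ be the factorization of $\alpha\beta$ with even part $\cO$ and odd part $L$. If $f=\alpha_1\beta_1+\alpha_2\beta_2$ and $\alpha_1,\alpha_2$ is a regular sequence, then the Koszul factorization $\{\alpha_1,\beta_1\}\otimes\{\alpha_2,\beta_2\}$ corresponds under (c) to the sheaf $\cO/(\alpha_1,\alpha_2)$.

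\section{An obstruction to strong exceptional collections}\label{s:obstruction}

Let $\cC$ be a pretriangulated $\Z/2$-graded DG category, linear over a polynomial ring $\C[h]$. We write $\Hom^\bullet$ for the cohomology of its morphism complexes, and assume that these spaces are finite-dimensional. The construction below is a case of the familiar Clifford action of null-homotopies on matrix factorizations; see for example \cite{M}.

Let $G$ be exceptional. There are a scalar $a_G$ and an odd endomorphism $\xi_G$ with
$$d\xi_G=(h-a_G)\cdot1_G.$$
Then $\xi_G^2$ is closed, so it is cohomologous to $b_G\cdot1_G$ for a scalar $b_G$. Put
$$c(G)=(a_G,b_G)\in\C^2.$$

\begin{lemma}\label{balanced}
If $G,G'$ are exceptional and $c(G)\ne c(G')$, then
$$\dim\Hom^0(G,G')=\dim\Hom^1(G,G').$$
\end{lemma}

\begin{proof}
The element $h$ acts on $\Hom^\bullet(G,G')$ both as $a_G$ and as $a_{G'}$. If these differ, the space is zero. Suppose that $a_G=a_{G'}$, and define an odd operator on the morphism complex by
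$$\delta(x)=\xi_{G'}x-(-1)^{|x|}x\,\xi_G.$$
The Leibniz rule gives $d\delta+\delta d=0$, and we have $\delta^2(x)=\xi_{G'}^2x-x\,\xi_G^2$. Hence $\delta$ induces an odd operator on $\Hom^\bullet(G,G')$ with square $b_{G'}-b_G\ne0$.
\end{proof}

Taking $G'=G$, we see that $c(G)$ does not depend on the choice of $\xi_G$.

\begin{prop}\label{obstruction}
Suppose that $\cC$ contains exceptional objects $E,F$ with $c(E)\ne c(F)$ and $\Hom^\bullet(E,F)\ne0$. Then every full exceptional collection in $\cC$ contains two objects $G,G'$ with
$$\dim\Hom^0(G,G')=\dim\Hom^1(G,G')\ne0.$$
\end{prop}

\begin{proof}
Let $(G_1,\dots,G_n)$ be a full exceptional collection without such a pair. By Lemma \ref{balanced}, $\Hom^\bullet(G_i,G_j)=0$ whenever $c(G_i)\ne c(G_j)$. So the homotopy category is the orthogonal direct sum of the subcategories $\cC_c$ generated by the $G_i$ with $c(G_i)=c$.

An exceptional object $G$ is indecomposable, and therefore lies in a single $\cC_c$. The Euler form $\chi=\dim\Hom^0-\dim\Hom^1$ is additive in triangles, and $\chi(G,G)=1$. Hence $\chi(G_i,G)\ne0$ for some $G_i\in\cC_c$, and Lemma \ref{balanced} gives $c(G)=c$. It follows that $E$ and $F$ lie in different summands. This contradicts $\Hom^\bullet(E,F)\ne0$.
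\end{proof}

\section{A cluster variable of type $X_6$}\label{s:X6}

\subsection{The quiver and the sequence of mutations}

Let $Q$ be the quiver with vertices $a_0,a_1,a_2,b_0,b_1,b_2$ and nine arrows
$$x_{ij}:a_i\to b_j\quad(i\ne j),\qquad r_i:b_i\to a_i.$$
Mutating at $a_1,a_2,b_0$ produces the quiver
$$a_0\to b_0,\qquad b_0\to b_1\rightrightarrows a_2\to b_0,\qquad b_0\to b_2\rightrightarrows a_1\to b_0,$$
which is $X_6$.

Let $\mu_a$ be the composition of the three commuting mutations at the $a_i$, and define $\mu_b$ likewise. Applied to $Q$, the operation $\mu_a$ reverses all arrows and creates one arrow $b_i\to b_j$ for each ordered pair $i\ne j$. The new arrows cancel in pairs. In the same way, each of $\mu_a,\mu_b$ interchanges $Q$ and $Q^{op}$.

We start from $Q^{op}$ and apply $\mu_a,\mu_b,\mu_a,\mu_b,\mu_a$. Rule \eqref{rule} gives:
$$
\begin{array}{c|cccccc}
&\text{start}&\mu_a&\mu_b&\mu_a&\mu_b&\mu_a\\ \hline
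\text{quiver}&Q^{op}&Q&Q^{op}&Q&Q^{op}&Q\\
\theta_{a_i}&-1&1&-1&1&3&-3\\
\theta_{b_i}&-1&-2&2&1&-1&5
\end{array}
$$
We take the cluster variable at the vertex $a_0$ of the final seed, so that $\lambda=e_{a_0}$, and we take $\gamma=(1,1,1,1,1,1)$.

A representation of dimension $\gamma$ is given by nine scalars $x_{ij},r_i$. Since $\theta(\gamma)=6>0$, stability forces $\varphi\ne0$. For a set of vertices $T$ put $\theta(T)=\sum_{j\in T}\theta_j$. Then \eqref{stable} becomes:

(S1) if $T\ne\emptyset$ and no non-zero arrow leaves $T$, then $\theta(T)>0$;

(S2) if $a_0\notin T$ and no non-zero arrow enters $T$, then $\theta(T)\leq0$.

The quiver $Q$ has five simple oriented cycles. Their traces are
\begin{equation}\label{cycles}
r_ir_jx_{ij}x_{ji}\quad(i<j),\qquad r_0r_1r_2x_{01}x_{12}x_{20},\qquad r_0r_1r_2x_{10}x_{21}x_{02}.
\end{equation}
The function $f$ is a polynomial in these five traces, without constant term. Let $\kappa_{ij}=\kappa_{ji}$ be the coefficient of $r_ir_jx_{ij}x_{ji}$. We fix a generic potential, so that all $\kappa_{ij}$ are non-zero and Proposition \ref{Efimov} applies.

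\subsection{The critical locus}

\begin{lemma}\label{critical}
At every critical point of $f$ on $X^0$ we have
$$r_0=r_1=r_2=0,\qquad x_{01}x_{02}x_{10}x_{20}\ne0.$$
\end{lemma}

\begin{proof}
The representation is nilpotent, so the functions \eqref{cycles} vanish at the point. Thus only the part of $f$ linear in them contributes to $df$. By (S1), some non-zero arrow leaves each $a_i$. By (S2), some non-zero arrow enters each $b_i$. Below, $\{i,j,k\}=\{0,1,2\}$.

Suppose that $r_0r_1r_2\ne0$. Then a non-zero arrow enters every vertex. So there is a cycle of non-zero arrows, contradicting nilpotency.

Suppose that $r_ir_j\ne0$ and $r_k=0$. Then $\partial f/\partial x_{ji}=\kappa_{ij}r_ir_jx_{ij}$, so $x_{ij}=0$. Similarly $x_{ji}=0$. No non-zero arrow leaves the set $\{a_i,a_j,b_k\}$, on which $\theta=-1$. This contradicts (S1).

Suppose that $r_i\ne0$ and $r_j=r_k=0$. Differentiating in $r_j$ and $r_k$ gives
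$$x_{ij}x_{ji}=x_{ik}x_{ki}=0.$$
Some non-zero arrow enters $b_i$, say $x_{ji}\ne0$. Then $x_{ij}=0$. Some non-zero arrow leaves $a_i$, so $x_{ik}\ne0$, and hence $x_{ki}=0$. Now no non-zero arrow joins $\{a_k,b_j\}$ to its complement, in either direction. These two sets have $\theta=2$ and $\theta=4$, and the one not containing $a_0$ contradicts (S2).

So all $r_i$ vanish. The only arrows that can now enter the sets
$$\{a_2,b_1\},\quad\{a_1,b_2\},\quad\{a_2,b_0\},\quad\{a_1,b_0\}$$
are $x_{01},x_{02},x_{10},x_{20}$ respectively. Each of these sets has $\theta=2$, so by (S2) these four arrows are non-zero.
\end{proof}

Let $U\subset X$ be the open subset $x_{01}x_{02}x_{10}x_{20}\ne0$.

\begin{lemma}\label{chart}
The variety $U$ is the total space of $\cO(-1)^{\oplus2}$ over $\PP^2$, with homogeneous coordinates $x_{12},x_{21},r_0$ on the base and coordinates $r_1,r_2$ on the fibres.
\end{lemma}

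\begin{proof}
Assume that $x_{01}x_{02}x_{10}x_{20}\ne0$, and put $T'=\{a_0,b_1,b_2\}$, $T''=\{a_1,a_2,b_0\}$. Let $T$ be a set which no non-zero arrow leaves. If $T\cap T'$ is non-empty, then $\theta(T\cap T')\in\{5,7,10\}$. If $T\cap T''$ is non-empty, then $\theta(T\cap T'')\in\{5,2,-1\}$. So (S1) can fail only for $T=T''$, and it is equivalent to $(x_{12},x_{21},r_0)\ne0$.

A set as in (S2) is either $T''$ or a subset of $\{a_1,a_2\}$. So (S2) always holds.

Normalize $\varphi$ and $x_{01},x_{02},x_{10},x_{20}$ to $1$. What is left of the gauge group is one copy of $\C^*$, rescaling the spaces at $T''$ simultaneously. It acts with weight $1$ on $x_{12},x_{21},r_0$ and with weight $-1$ on $r_1,r_2$.
\end{proof}

Let $C\cong\PP^1$ be the line $r_0=r_1=r_2=0$ in $U$.

\begin{prop}\label{normal}
On an open neighbourhood $U'$ of $C$ there are sections $u,v,w$ of $\cO(1)$ and $p,g$ of $\cO(-1)$ such that
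\begin{equation}\label{form}
f=wg+uvp^2.
\end{equation}
They define an \'etale morphism $(u,v,w;p,g):U'\to U$. The subscheme $\{w=g=p=0\}$ is $C$, and $u,v$ are homogeneous coordinates on $C$.
\end{prop}

\begin{proof}
On $U$ the functions \eqref{cycles} are $r_0r_1$, $r_0r_2$, $r_1r_2x_{12}x_{21}$, $r_0r_1\cdot r_2x_{12}$ and $r_0r_1\cdot r_2x_{21}$. Therefore
$$f=r_0(r_1g_1+r_2g_2)+r_1r_2x_{12}x_{21}g_3,$$
where $g_1,g_2,g_3$ are regular functions equal to $\kappa_{01},\kappa_{02},\kappa_{12}$ on the zero section. On the open set $g_1g_2g_3\ne0$ put
$$p=r_1,\qquad g=r_1g_1+r_2g_2,\qquad u=x_{12},$$
$$v=-x_{21}\frac{g_1g_3}{g_2},\qquad w=r_0+r_1x_{12}x_{21}\frac{g_3}{g_2}.$$
Substituting $r_2=(g-pg_1)/g_2$ gives \eqref{form}. The sections $u,v,w$ have no common zero, and they restrict to homogeneous coordinates on the zero section. The sections $p,g$ generate the ideal of the zero section. Hence the resulting morphism is \'etale along the zero section, and we take $U'$ to be its \'etale locus.
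\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 3)]
By \eqref{form}, the critical scheme of $f$ on $U'$ has ideal $(w,g,p^2,uvp)$. It is the line $C$ with embedded points at $u=0$ and $v=0$. By Lemma \ref{critical} and Proposition \ref{Efimov}, this scheme is the quiver Grassmannian.

Away from the two embedded points it is a smooth curve, so $\nu=-1$. At either of them, $f=wg+tp^2$ in suitable local coordinates $(w,g,t,p)$. The Milnor fibres of $wg$ and of $tp^2$ are both homotopy equivalent to $\C^*$. So \eqref{nu} gives $\nu=1$.
\end{proof}

\subsection{The exceptional pair}

The singular locus of $X^0$ is $C$, so by (a) we may work on $U'$. Put
$$D=\{w=0\},\qquad S=\{w=g=0\},\qquad Z=\{w=p=0\}.$$
Consider the factorizations
$$K=\{w,g\},\qquad A=\{p,uvp\}\otimes\cO(-1),\qquad B=\{up,vp\},$$
and put
$$E=K\otimes A,\qquad F=K\otimes B.$$
In the category of singularities, $E\cong\cO_Z(-1)$ and $F\cong\cO_D/(up)$.

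The surface $S$ is \'etale over the blow-up of a plane with coordinates $up,vp$, and $f|_S$ is the product of these coordinates. So $E$ and $F$ are the objects suggested by Kn\"orrer periodicity \cite{Kn} and Orlov's blow-up formula \cite{Or1}. We check their properties directly.

\begin{proof}[Proof of Theorem \ref{main}, 1)]
The sections $u,v$ have no common zero on $D$. Hence there is an exact sequence
\begin{equation}\label{four}
0\to\cO_Z(-1)\xrightarrow{u}\cO_D/(up)\xrightarrow{vp}\cO_D/(up)\to\cO_Z\to0.
\end{equation}
The same sequence is exact with $S$ and $C$ in place of $D$ and $Z$.

Let $\cG$ be $\cO_Z(-1)$ or $\cO_D/(up)$, and let $P$ be $A$ or $B$. The section $w$ annihilates $\cG$, and $g$ acts on it injectively. So the natural surjection
$$\cHom(K\otimes P,\cG)\to\cHom(P,\cG|_S)$$
has contractible kernel. Here $\cG|_S$ is $\cO_C(-1)$ or $\cN=\cO_S/(up)$ respectively.

The complexes $\cHom(A,\cO_C(-1))$ and $\cHom(B,\cO_C(-1))$ have zero differential. In $\cHom(A,\cN)$, the only non-zero differential is $p:\cN(1)\to\cN$, from the even part to the odd part. In $\cHom(B,\cN)$, the only non-zero differential is $vp:\cN\to\cN$, from the odd part to the even part. The kernel of both $p$ and $vp$ on $\cN$ is $(u)/(up)\cong\cO_C(-1)$. We obtain the following cohomology sheaves:
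$$
\begin{array}{c|cccc}
&\cHom(E,E)&\cHom(F,F)&\cHom(F,E)&\cHom(E,F)\\ \hline
\text{even}&\cO_C&\cO_C&\cO_C(-1)&\cO_C\\
\text{odd}&\cO_C(-1)&\cO_C(-1)&\cO_C(-1)&\cO_C
\end{array}
$$
None of them has higher cohomology, so the spaces $\Hom^\bullet$ are their spaces of global sections. Thus $(E,F)$ is an exceptional collection with $\Hom^0(E,F)\cong\Hom^1(E,F)\cong\C$.

It remains to prove fullness. By \eqref{four}, the triangulated subcategory $\langle E,F\rangle$ contains $\cO_Z$ as well as $\cO_Z(-1)$. The Koszul complex of $u,v$ is exact on $Z$, so the subcategory contains all $\cO_Z(k)$. Taking cones of $g$, we see that it contains all $\cO_C(k)$. It therefore contains every bounded complex whose cohomology is coherent and supported on $C$. By (b), every object of $D_{sg}(X^0)^\kappa$ is a direct summand of an object of $\langle E,F\rangle$. A subcategory generated by an exceptional collection is admissible, and hence closed under direct summands. So the collection is full.
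\end{proof}

\subsection{Non-existence of strong collections}

\begin{proof}[Proof of Theorem \ref{main}, 2)]
Since $\pi$ is smooth, the singular locus of $Y^0$ is the projective variety $\pi^{-1}(C)$. By (a) we may replace $Y$ by $\pi^{-1}(U')$. By the projection formula, $\pi^*$ is fully faithful on matrix factorizations. So $\pi^*E$ and $\pi^*F$ are exceptional, and $\Hom^\bullet(\pi^*E,\pi^*F)\ne0$.

We apply Section \ref{s:obstruction} to the enhancement (d) and the regular function
$$h=up+vp.$$
The even part of $A$ is $\cO(-1)$ and the odd part is $\cO$. Let $\xi_A$ be the odd endomorphism whose only non-zero component is $u+v:\cO(-1)\to\cO$. Let $\xi_B$ be the odd endomorphism of $B$ with both components equal to $1$. Then
$$d\xi_A=h\cdot1_A,\quad\xi_A^2=0,\qquad d\xi_B=h\cdot1_B,\quad\xi_B^2=1_B.$$
The same identities hold after tensoring with $1_K$ and pulling back to $Y$. Therefore
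$$c(\pi^*E)=(0,0),\qquad c(\pi^*F)=(0,1),$$
and Proposition \ref{obstruction} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Mutating inside $X_6$, we reach a seed whose quiver contains $Q^{op}$ as a full subquiver. Take it as the initial seed. By Remark \ref{frozen}, the sequence of mutations and the dimension vector above give the same pair $(X,f)$. For $\lambda=ne_{a_0}$, the framing is a non-zero vector in $V_{a_0}^{\oplus n}$, and conditions (S1) and (S2) are unchanged. So the moduli space is $X\times\PP^{n-1}$, with the function pulled back from $X$. Now apply Theorem \ref{main}, 2).
\end{proof}

\section{Local models for quiver Grassmannians}\label{s:local}

In the example above, $r_0$ is a Lagrange multiplier which makes $r_2$ proportional to $r_1$. This turns the product $r_1r_2$ into a square. The same device produces arbitrary monomials.

\subsection{The quivers}

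Let $m_1,\dots,m_N$ be as in Theorem \ref{local}. We may assume that each variable occurs in some $m_j$; unused variables are added at the end of the proof.

Let $J$ be the set of occurrences of variables in these monomials. Thus $J=J_1\sqcup\dots\sqcup J_N$ with $|J_j|=\deg m_j$. Choose a permutation $\sigma$ of $J$ whose cycles are the sets $J_j$. It has no fixed points. Choose also a forest with vertex set $J$, in which two occurrences are connected exactly when they belong to the same variable. Let $H$ be its set of edges.

Define a quiver $R$ with vertices $a_i,b_i$ for $i\in J\sqcup H$, and with arrows
$$r_i:b_i\to a_i\quad(i\in J\sqcup H),\qquad a_k\to b_{\sigma(k)}\quad(k\in J),$$
$$a_e\to b_k,\quad a_k\to b_e\qquad(e\in H,\ k\in e).$$
For the single monomial $z^2$ this is the quiver $Q$. Let $R^+$ be obtained from $R$ by adding a vertex $\infty$ and one arrow from $\infty$ to every other vertex.

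\begin{lemma}\label{classP}
The quivers $R$ and $R^+$ belong to $\cP$.
\end{lemma}

\begin{proof}
Since $\infty$ is a source, it suffices to treat $R$. Mutate at the pairwise non-adjacent vertices $b_k$, $k\in J$. For an edge $e=\{k,l\}$, the arrows at $b_e$ do not change. The vertex $a_e$ now receives one arrow from each of $b_e,b_k,b_l$, and sends one arrow to each of $a_k,a_l$.

Next mutate at the pairwise non-adjacent vertices $a_e$, $e\in H$. The new arrows $b_e\to a_k$ and $b_e\to a_l$ cancel the old arrows in the opposite direction. So every $b_e$ becomes a sink.

Deleting these sinks leaves a quiver mutation-equivalent to the full subquiver of $R$ without the vertices $b_e$. In that subquiver the $a_e$ are sources. Deleting them leaves a disjoint union of oriented cycles of lengths $2\deg m_j\geq4$. Each of these cycles is mutation-equivalent to a Dynkin quiver of type $D$.
\end{proof}

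\subsection{The potential near a special point}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Lemma \ref{Hilb} to $R^+$, with $\lambda=e_\infty$ and $\gamma=(1,\dots,1)$. Consider the open subset of $X$ on which all arrows leaving $\infty$ are non-zero. Normalizing these arrows and the framing to $1$ identifies it with the affine space whose coordinates are the arrows of $R$. Let $x$ be a point at which all $r_i$ vanish and all other arrows are non-zero. Let $I$ be the ideal generated by the $r_k$, $k\in J$.

Fix an edge $e=\{k,l\}$. In any oriented cycle, $r_e$ is followed two steps later by $r_k$ or by $r_l$. A cycle through $r_e$ has trace in $I^2$ unless it is one of the two $4$-cycles through $r_e,r_k$ and through $r_e,r_l$. A cycle that avoids all the $r_e$, $e\in H$, is a power of the cycle corresponding to some $J_j$. Hence
\begin{equation}\label{expand}
f=\sum_{e=\{k,l\}\in H}r_eg_e+\sum_{j=1}^N\psi_j\tau_j\prod_{k\in J_j}r_k,\qquad g_e=\alpha_er_k+\beta_er_l.
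\end{equation}
Here $\tau_j$ is the product of the arrows $a_k\to b_{\sigma(k)}$, $k\in J_j$, and $\psi_j,\alpha_e,\beta_e$ are polynomials. Since the potential is generic, modulo $I$ each $\psi_j$ is a non-zero constant. Modulo $I$, each of $\alpha_e,\beta_e$ is a non-zero constant times a product of two of the arrows $a_e\to b_k$, $a_k\to b_e$, $a_e\to b_l$, $a_l\to b_e$. In particular all these functions are invertible at $x$.

Choose a root in each tree of the forest, and identify the corresponding variable with the coordinate $r_k$ of that root. Solving the equations $g_e=\alpha_er_k+\beta_er_l$ outwards from the roots, we get
$$r_k=\epsilon_kz_{(k)}+\sum_{e\in H}\epsilon_{ke}g_e,\qquad k\in J.$$
Here $z_{(k)}$ is the variable of which $k$ is an occurrence, the $\epsilon_{ke}$ are regular at $x$, and $\epsilon_k$ is a product of factors $(-\alpha_e/\beta_e)^{\pm1}$. So the $|J|$ functions $z_1,\dots,z_s$ and $g_e$, $e\in H$, generate $I$ near $x$.

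Substituting into \eqref{expand} gives
\begin{equation}\label{final}
f=\sum_{e\in H}(r_e+\eta_e)g_e+\sum_{j=1}^Nt_jm_j(z),\qquad t_j=\psi_j\tau_j\prod_{k\in J_j}\epsilon_k.
\end{equation}
We have $\eta_e\in I$, because every $m_j$ has degree at least $2$. Modulo $I$, the function $t_j$ is $\tau_j$ times an invertible function that does not involve any arrow $a_k\to b_{\sigma(k)}$. Choose one arrow occurring in each $\tau_j$. By adjusting the values of the chosen arrows, we can arrange that $t_j(x)=c_j$ for all $j$.

We now obtain local coordinates at $x$ by making three replacements: the $r_k$, $k\in J$, by the $z$'s and $g$'s; each $r_e$ by $r_e+\eta_e$; and the chosen arrows by the $t_j$. In these coordinates the first sum in \eqref{final} is a non-degenerate quadratic form, in variables that do not occur in the second sum. So $x$ is a critical point on $X^0$. The germ of $\Crit(f)$ at $x$ is the product of a smooth germ with the germ of $\Crit(\sum t_jm_j)$ at $(c,0)$. By Proposition \ref{Efimov}, it is a germ of a quiver Grassmannian of the cluster variable at $\infty$.

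Finally, suppose that we add one more arrow from $\infty$ to a vertex of $R$. The quiver stays in $\cP$, and our affine space acquires one more coordinate, on which $f$ does not depend. This accounts for any variables that do not occur in the monomials.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_local}]
Take the single monomial $z^{n+1}$. Near a point with $t\ne0$ we can absorb $t$ into $z$. So the germ of the quiver Grassmannian is that of
$$\A^d\times\Spec\C[z]/(z^n)$$
for some $d$. The component through this point has multiplicity $n$, and \eqref{nu} gives $\nu=(-1)^dn$. Adding one more arrow at $\infty$, as at the end of the previous proof, changes the parity of $d$.
\end{proof}

\section{What remains of the conjecture}\label{s:conj}

The category of Theorem \ref{main} does have a full exceptional collection. So our results are consistent with the following weaker form of Efimov's conjecture, which we neither prove nor disprove.

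\begin{conj}
For a generic potential, $D_{sg}(X^0)^\kappa$ has a full exceptional collection.
\end{conj}

Our obstruction also says nothing about strong collections when the final seed is acyclic. In that case $X$ is projective and $f=0$. Every regular function $h$ is then constant on the connected variety $X$, and the invariant $c(G)$ takes a single value.

\end{document}
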